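\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,tikz}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\I}{\mathcal{I}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\OptStab}{\textup{\textsc{Optimal Stable Fractional Matching}}}
\newcommand{\OptEpsStab}{\textup{\textsc{Optimal $\eps$-Stable Fractional Matching}}}
\newcommand{\ed}[4]{\draw (#1) -- node[pos=.22,lab]{$#3$} node[pos=.78,lab]{$#4$} (#2);}

\title{A Short Proof of Inapproximability for\\ Stable Fractional Matchings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
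\maketitle

\begin{abstract}
Caragiannis, Filos-Ratsikas, Kanellopoulos, and Vaish proved that the maximum welfare of a stable fractional matching is hard to approximate, under both exact and approximate stability. We derive both of their inapproximability theorems from one gadget with binary valuations, which is analyzed by counting. The proof starts from plain 3SAT, uses no connector gadgets, and has no case analysis on the valuations. It also gives stronger bounds. For valuations in $\{0,1,\alpha\}$, the hardness factor stays linear in $\alpha$ however large $\alpha$ is. For $\eps$-stability, the factor $1/\eps$ is optimal for every $\eps\in(0,1)$, which was previously known for $\eps\le 0.03$.
\end{abstract}

\section{Introduction}

In a fractional matching, each agent divides one unit of time among several partners. When preferences are cardinal, such a matching is called stable if no man and woman would both gain by spending all their time together. Splitting time can raise the welfare of stable outcomes considerably, because a small share of a valuable partner may be enough to keep an agent from blocking.

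\begin{example}\label{ex:link}
Man $m$ and woman $w$ value each other at $1$. Woman $w$ also values a man $g$ at $\alpha>1$, a man $e$ values $w$ at $\alpha$, and a woman $f$ values $m$ at $\alpha$. All other values are $0$. If $g$ has no time for $w$, then stability forces $m$ and $w$ to be fully matched, for a welfare of $2$. If $g$ can give $w$ a share of $1/\alpha$, then she no longer blocks. Now $w$ and $m$ can spend a share of $1-1/\alpha$ with $e$ and $f$, respectively, and the welfare is $2\alpha-1$. Moreover, $m$ has a share of $1/\alpha$ left, so he can play the role of $g$ for another such couple.
\end{example}

\citet{CFKV} showed that gains of this kind are hard to find. Their two main theorems (Theorems~7 and~8 in the arXiv version) state that, for every constant $\delta>0$, it is NP-hard to approximate
\begin{itemize}
\item the maximum welfare of a stable fractional matching with valuations in $\{0,1,\alpha\}$ within (i) $\alpha-1/2-\delta$ if $\alpha=O(n)$, and (ii) $\Omega(n^{1-\delta})$ otherwise, where $n$ is the number of men;
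\item the maximum welfare of an $\eps$-stable fractional matching within $1/\eps-\delta$, for every constant $\eps\in(0,0.03]$.
\end{itemize}
The first proof uses variable and clause gadgets, four kinds of connectors between them, and two kinds of accumulators, with separate weights for $\alpha\ge2$ and $3/2<\alpha<2$. The second theorem has a reduction and an analysis of its own. Example~\ref{ex:link} suggests a shorter route, since the welfare of an arbitrarily long chain of couples hinges on one question:

\begin{quote}
\emph{Is there a stable fractional matching in which a given man has time to spare?}
\end{quote}

\subsection{Our results and roadmap}

We show that this question is NP-hard already for binary valuations (Claims~\ref{cl:sat} and~\ref{cl:unsat}). Attaching a chain of copies of Example~\ref{ex:link} to the given man yields the first theorem (our Theorem~\ref{thm:exact}). Attaching a single woman yields the second (our Theorem~\ref{thm:eps}). The only outside result used in these proofs is the NP-hardness of 3SAT \citep{Karp}.

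Two changes account for the simplification. First, \citet{CFKV} represent a variable and its negation by agents on opposite sides of the market, and their connectors use the value $\alpha$ to bring both to the same side. We represent each literal by a large group of women, and the two groups of a variable cannot both be satisfied simply because they value too few men. Second, in their accumulator, an agent who receives a share of $1/\alpha$ must also pass one on, which needs extra structure when $\alpha<2$. In Example~\ref{ex:link}, $w$ receives the share and $m$ passes it on, and this works for every $\alpha>1$.

The bounds improve as well. The factor $\Omega(n^{1-\delta})$ becomes $(1-\delta)(\alpha-1/2)$. The factor $1/\eps-\delta$ extends to all $\eps\in(0,1)$ and holds for ternary valuations.

Section~\ref{sec:prelim} contains the definitions and Section~\ref{sec:hardness} the whole proof. Appendix~\ref{app:large}, which the proof does not use, clarifies how the condition $\alpha=O(n)$ should be read.

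\subsection{Related work}

The cardinal stability notions used here go back to \citet{ADN}. \citet{CFKV} initiated the study of their complexity for fractional matchings. Besides the hardness results above, they gave polynomial-time algorithms with ratio $\max\{2,\alpha\}$ for ternary valuations and ratio $1/\eps$ for $\eps$-stability. Theirs is the closest earlier work, and the only previous proof of these inapproximability bounds that we know of.

We borrow several ideas from that paper. One is the overall plan, in which a satisfiable formula unlocks an \emph{accumulator} that dominates the welfare. The others are the use of pairs that only one member values, a man who can block with the women of every clause, and a single valuable edge as the accumulator for $\eps$-stability. Our contribution is the counting gadget and the simpler accumulator.

\citet{CRS} proved that exact welfare maximization remains NP-hard without ties, and \citet{FKS} studied welfare under approximate stability for integral matchings. In the ordinal, integral model with ties, it is NP-complete to decide whether some stable matching contains a given pair \citep{MIIMM}, or avoids one \citep{CH}. Our question about a given man is in the same spirit, but we do not use these results.

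\section{Preliminaries}\label{sec:prelim}

An instance has $n$ men and $n$ women. Man $m$ values woman $w$ at $U(m,w)$, and she values him at $V(m,w)$. These values are non-negative rationals. They are \emph{binary} if they lie in $\{0,1\}$, and \emph{ternary} if they lie in $\{0,1,\alpha\}$ for some $\alpha>1$. We call $(m,w)$ an \emph{$(s,t)$-edge} if $U(m,w)=s$ and $V(m,w)=t$, and we call $(1,1)$-edges \emph{balanced}. In our constructions, all unspecified values are $0$.

A \emph{fractional matching} $\mu$ gives each pair a real weight $\mu(m,w)\ge0$, so that the pairs containing any one agent have total weight at most $1$. We refer to this bound as the agent's \emph{capacity}. The utilities are $u_m=\sum_w U(m,w)\mu(m,w)$ and $v_w=\sum_m V(m,w)\mu(m,w)$. The \emph{welfare} $\W(\mu)$ is the sum of all utilities.

\begin{definition}[Stability]
For $\eps\in[0,1)$, a fractional matching is \emph{$\eps$-stable} if every pair $(m,w)$ has $u_m\ge(1-\eps)U(m,w)$ or $v_w\ge(1-\eps)V(m,w)$. It is \emph{stable} if it is $0$-stable.
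\end{definition}

A pair in which one of the two values is $0$ always meets this condition. Also, it makes no difference whether agents are required to use their full capacity: any fractional matching can be completed by adding weight, and doing so lowers no utility.

\OptStab{} and \OptEpsStab{} ask for a stable, respectively $\eps$-stable, fractional matching of maximum welfare. To approximate them within $\rho$ is to find such a matching with at least $1/\rho$ times the maximum welfare.

\section{Hardness of approximation}\label{sec:hardness}

We prove the following two statements. In the first, $\alpha$ can be a constant or any rational-valued function of $n$ that is computable in time polynomial in $n$.

\begin{theorem}\label{thm:exact}
For every constant $\delta\in(0,1)$ and every $\alpha>1$, \OptStab{} with valuations in $\{0,1,\alpha\}$ is NP-hard to approximate within $(\alpha-1/2)(1-\delta n^{\delta-1})$. This factor is at least
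\begin{enumerate}
\item[(i)] $\alpha-1/2-\delta$ if $\alpha\le n^{1-\delta}$, and
\item[(ii)] $(1-\delta)(\alpha-1/2)=\Omega(n^{1-\delta})$ otherwise.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:eps}
For all constants $\eps\in(0,1)$ and $\delta>0$, \OptEpsStab{} is NP-hard to approximate within $1/\eps-\delta$, even with ternary valuations.
\end{theorem}

\begin{remark}\label{rem:reading}
Part (i) implies hardness within $\alpha-1/2-\delta$ on the class of instances with $\alpha=O(n)$, which is part (i) of \citet{CFKV}. Their reduction proves it using instances with $\alpha=O(\sqrt n)$, a range that Theorem~\ref{thm:exact} covers. Neither proof gives this additive bound for each individual function $\alpha(n)=O(n)$. Unless $\mathrm{P}=\mathrm{NP}$, no proof can: the bound fails for $\alpha=5n$ (Appendix~\ref{app:large}).
\end{remark}

We describe the instances in Section~\ref{sec:reduction}, analyze their common gadget in Section~\ref{sec:gadget}, and compute the welfare gaps in Section~\ref{sec:proof}.

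\subsection{The reduction}\label{sec:reduction}

Fix $\eps\in[0,1)$ and write $\theta=1-\eps$. The integer constants $d=\lceil 6\eps/\theta\rceil+1$ and $r=\lceil 8/\theta\rceil$ satisfy
\begin{equation}\label{eq:constants}
6\eps+\theta\;\le\; d\theta\;\le\; 2+4\eps
\qquad\text{and}\qquad
8\;\le\; r\theta\;\le\; 9 .
\end{equation}
For exact stability, we simply have $\theta=d=1$ and $r=8$.

\paragraph{The formula gadget.}
Let $\phi$ be a 3-CNF formula with $L\ge1$ clauses of three literals each. The gadget $\G_\eps$ has the following agents:
\begin{itemize}
\item a man $g$, called the \emph{gate};
\item for each clause $c$, a set $W_c$ of $d$ women and six \emph{literal men}, two for each literal of $c$;
\item for each variable $x$, a set $T_x$ of $9L$ men and two sets $W_x$ and $W_{\overline x}$ of $rL$ women each.
\end{itemize}
In each row of the following table, every man on the left is joined to every woman on the right (see Figure~\ref{fig:all}a).
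\begin{center}
\begin{tabular}{llc}
\toprule
Men & Women & Edge type\\
\midrule
the gate $g$ & $W_c$, for every clause $c$ & $(1,1)$\\
the literal men of clause $c$ & $W_c$ & $(0,1)$\\
the literal men of literal $\ell$ & $W_\ell$ & $(1,1)$\\
$T_x$ & $W_x\cup W_{\overline x}$ & $(0,1)$\\
\bottomrule
\end{tabular}
\end{center}
We add isolated agents so that both sides have the same size $b$. Note that $b=O(L^2)$.

\begin{figure}[t]
\centering\small
\begin{tikzpicture}[
 one/.style={circle,draw,inner sep=1pt,minimum size=7mm},
 grp/.style={rectangle,draw,minimum size=7mm},
 lab/.style={fill=white,inner sep=1pt,font=\scriptsize}]
\node at (-1.2,0) {(a)};
\node[one] (g) at (0,0) {$g$};
\node[grp] (wc) at (2.2,0) {$W_c$};
\node[one] (a) at (4.4,0) {$a$};
\node[grp] (wx) at (6.6,0) {$W_x$};
\node[grp] (t) at (8.8,0) {$T_x$};
\node[grp] (wn) at (11,0) {$W_{\overline x}$};
\ed{g}{wc}{1}{1} \ed{wc}{a}{1}{0} \ed{a}{wx}{1}{1}
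\ed{wx}{t}{1}{0} \ed{t}{wn}{0}{1}
\node at (-1.2,-1.5) {(b)};
\node[one] (m0) at (0,-1.5) {$g$};
\node[one] (w1) at (2.2,-1.5) {$w_1$};
\node[one] (m1) at (4.4,-1.5) {$m_1$};
\node[one] (w2) at (6.6,-1.5) {$w_2$};
\node[one] (m2) at (8.8,-1.5) {$m_2$};
\node (more) at (11,-1.5) {$\cdots$};
\node[one] (e1) at (2.2,-3.4) {$e_1$};
\node[one] (f1) at (4.4,-3.4) {$f_1$};
\node[one] (e2) at (6.6,-3.4) {$e_2$};
\node[one] (f2) at (8.8,-3.4) {$f_2$};
\ed{m0}{w1}{0}{\alpha} \ed{w1}{m1}{1}{1} \ed{m1}{w2}{0}{\alpha}
\ed{w2}{m2}{1}{1} \ed{m2}{more}{0}{\alpha}
\ed{w1}{e1}{0}{\alpha} \ed{m1}{f1}{0}{\alpha}
\ed{w2}{e2}{0}{\alpha} \ed{m2}{f2}{0}{\alpha}
\end{tikzpicture}
\caption{(a) Part of the formula gadget, where $a$ is a literal man for an occurrence of $x$ in clause $c$. Boxes are sets of agents. (b) The accumulator of $\I$. The label next to an agent is that agent's value for the edge.}
\label{fig:all}
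\end{figure}

\paragraph{The instance for exact stability.}
Let $k$ be a positive integer. The instance $\I$ consists of $\G_0$ and an \emph{accumulator} made of $k$ copies of Example~\ref{ex:link} (Figure~\ref{fig:all}b). Put $m_0=g$. For $i=1,\dots,k$, add men $m_i,e_i$ and women $w_i,f_i$, together with the balanced edge $(m_i,w_i)$, the $(0,\alpha)$-edges $(m_{i-1},w_i)$ and $(m_i,f_i)$, and the $(\alpha,0)$-edge $(e_i,w_i)$. Thus $n=b+2k$.

\paragraph{The instance for $\eps$-stability.}
The instance $\I'$ consists of $\G_\eps$, a woman $z$ with the $(0,\alpha)$-edge $(g,z)$, and one more isolated man.

\subsection{Gadget properties}\label{sec:gadget}

Call an agent \emph{content} if his or her utility is at least $\theta$. In $\G_\eps$, $\I$, and $\I'$, every pair with two positive values is balanced. Hence a fractional matching is $\eps$-stable exactly when every balanced edge has a content endpoint.

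\begin{claim}\label{cl:sat}
If $\phi$ is satisfiable, then $\G_\eps$ has an $\eps$-stable fractional matching that puts no weight on any pair containing $g$.
\end{claim}

\begin{proof}
Fix a satisfying assignment. We assign weights in three steps.
\begin{enumerate}
\item For each variable $x$, let $\ell\in\{x,\overline x\}$ be the true literal. The men of $T_x$ have total capacity $9L\ge\theta|W_\ell|$. Use it to give weight $\theta$ to every woman of $W_\ell$.
\item For each false literal $\ell$, match each of its literal men with weight $\theta$ to a different woman of $W_\ell$. This is possible since there are only $6L\le|W_\ell|$ literal men.
\item Each man of a true literal still has capacity $1$, and each man of a false literal still has capacity $\eps$. So the six men of a clause $c$ have at least $2+4\eps\ge d\theta$ left in total. Use it to give weight $\theta$ to every woman of $W_c$.
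\end{enumerate}
The women of all clauses, the women of all true literals, and the men of all false literals are now content. Every balanced edge contains one of them.
\end{proof}

\begin{claim}\label{cl:unsat}
If $\phi$ is not satisfiable, then $g$ is content in every $\eps$-stable fractional matching of $\G_\eps$.
\end{claim}

\begin{proof}
Suppose that $g$ is not content in some $\eps$-stable fractional matching. Call a literal $\ell$ \emph{chosen} if all women of $W_\ell$ are content.

The literals $x$ and $\overline x$ cannot both be chosen. Indeed, the women of $W_x\cup W_{\overline x}$ value only men of $T_x$ and literal men, so their total utility is at most $9L+6L=15L$. Making all of them content takes $2rL\theta\ge16L$.

Every clause $c$ contains a chosen literal. Since $g$ is not content, all women of $W_c$ are, and so their total utility is at least $d\theta\ge6\eps+\theta$. The part that comes from $g$ is at most $u_g<\theta$. Therefore one of the six literal men of $c$ spends more than $\eps$ of his capacity on $W_c$. He values these women at $0$ and nobody above $1$, so he is not content. If $\ell$ is his literal, stability then makes all women of $W_\ell$ content.

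Setting the chosen literals to true thus satisfies $\phi$, a contradiction.
\end{proof}

In $\I$ and $\I'$, the agents of the gadget value everyone outside it at $0$. Restricting a fractional matching to the gadget therefore preserves their utilities, so Claim~\ref{cl:unsat} also holds for $\I$ (with $\eps=0$) and for $\I'$. For the same reason, these $2b$ agents always have total utility at most $2b$.

\subsection{Proof of inapproximability}\label{sec:proof}

\begin{lemma}\label{lem:unsat}
If $\phi$ is not satisfiable, then every stable fractional matching $\mu$ of $\I$ has $\W(\mu)\le2b+2k$.
\end{lemma}

\begin{proof}
By Claim~\ref{cl:unsat}, $g$ has utility $1$, so he spends all his capacity inside the gadget and $\mu(m_0,w_1)=0$. Suppose that $\mu(m_{i-1},w_i)=0$. Then $m_i$ and $w_i$ both have utility $\mu(m_i,w_i)$, and stability forces $\mu(m_i,w_i)=1$. In particular, $\mu(m_i,w_{i+1})=0$ if $i<k$. By induction, every $m_i$ with $i\ge1$ is fully matched to $w_i$, and the accumulator contributes exactly $2k$.
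\end{proof}

\begin{lemma}\label{lem:sat}
If $\phi$ is satisfiable, then $\I$ has a stable fractional matching $\mu$ with $\W(\mu)\ge k(2\alpha-1)$.
\end{lemma}

\begin{proof}
Extend the matching of Claim~\ref{cl:sat} by setting, for $i=1,\dots,k$,
\[
\mu(m_{i-1},w_i)=1/\alpha
\qquad\text{and}\qquad
\mu(e_i,w_i)=\mu(m_i,f_i)=1-1/\alpha .
\]
No capacity is exceeded. Every $w_i$ has utility $1$, so $\mu$ is stable. For each $i$, the agents $w_i$, $e_i$, and $f_i$ have total utility $1+2(\alpha-1)=2\alpha-1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
Let $p=\lceil1/\delta\rceil$ and $k=(3pb)^p$. Then $n=b+2k$ is polynomial in $L$ and does not depend on $\alpha$, so we can compute $\alpha=\alpha(n)$ and build $\I$ in polynomial time. We have $n\le3k$ and $n^\delta\ge k^{1/p}\ge3b/\delta$, which gives $b/k\le3b/n\le\delta n^{\delta-1}$. The ratio between the bounds of Lemmas~\ref{lem:sat} and~\ref{lem:unsat} is
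\[
\frac{k(2\alpha-1)}{2b+2k}
\;>\;\Bigl(\alpha-\frac12\Bigr)\Bigl(1-\frac bk\Bigr)
\;\ge\;\Bigl(\alpha-\frac12\Bigr)\bigl(1-\delta n^{\delta-1}\bigr).
\]
An approximation within the last factor would have welfare above $2b+2k$ exactly when $\phi$ is satisfiable, and so it would decide 3SAT. Part (i) follows because $\alpha n^{\delta-1}\le1$ in that case, and part (ii) because $n^{\delta-1}\le1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:eps}]
Take $\I'$ with $\alpha=2b\lceil1/(\eps^2\delta)\rceil$. If $\phi$ is satisfiable, add weight $1$ on $(g,z)$ to the matching of Claim~\ref{cl:sat}. The result is $\eps$-stable and has welfare at least $\alpha$. If $\phi$ is not satisfiable, then $g$ is content in every $\eps$-stable fractional matching, so the weight of $(g,z)$ is at most $\eps$. The welfare is then at most $2b+\eps\alpha\le\eps(1+\eps\delta)\alpha$. The ratio between the two bounds is
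\[
\frac1{\eps(1+\eps\delta)}\;>\;\frac1\eps-\delta ,
\]
so an approximation within $1/\eps-\delta$ would decide 3SAT.
\end{proof}

\section{Concluding Remarks}

Both inapproximability theorems come down to the hardness of freeing a single agent in a binary instance. For $\eps$-stability, Theorem~\ref{thm:eps} shows that the $1/\eps$-approximation of \citet{CFKV} is best possible throughout the range $0<\eps<1$, unless $\mathrm{P}=\mathrm{NP}$. For exact stability and constant $\alpha$, the gap between the lower bound $\alpha-1/2$ and the upper bound $\max\{2,\alpha\}$ remains. Our gadget also relies on large ties, and we do not know whether comparable bounds hold for strict preferences.

\appendix
\section{The additive bound fails for large $\alpha$}\label{app:large}

This appendix justifies the last sentence of Remark~\ref{rem:reading}. We use two classical facts. For strict preference lists, a stable integral matching can be found in polynomial time \citep{GS}. In a bipartite graph, a maximum-weight integral matching can be found in polynomial time, and no fractional matching has larger weight.

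\begin{proposition}
For valuations in $\{0,1,\alpha\}$ with $\alpha\ge5n$, \OptStab{} can be approximated within $\alpha-1$ in polynomial time.
\end{proposition}

\begin{proof}
Call a pair \emph{mutual} if both of its values are positive. If no pair is mutual, then every matching is stable and we return one of maximum welfare. So assume that a mutual pair exists. The welfare never exceeds $2\alpha n$, and $4n\le\alpha-1$, so any stable matching with welfare at least $\alpha/2$ is good enough.

\emph{Case 1: some mutual pair $(m,w)$ is not balanced.} By symmetry, assume $U(m,w)=\alpha$. Break ties so that $w$ ranks $m$ first among the men she values at $V(m,w)$, and compute a stable integral matching. Either $m$ has utility $\alpha$, or $w$ has a partner whom she values strictly more than $m$, and thus at $\alpha$. The welfare is at least $\alpha$.

\emph{Case 2: every mutual pair is balanced and contains an agent who values someone at $\alpha$.} For each agent who values some partner at $\alpha$, add weight $1/\alpha$ to one such pair. Then add weight $1/2$ to one of these pairs. The total weight is at most $2n/\alpha+1/2\le1$, so this is a fractional matching. It is stable and has welfare at least $\alpha/2$.

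\emph{Case 3: every mutual pair is balanced, and in one of them, $(m,w)$, neither agent values anyone at $\alpha$.} Extend $\{(m,w)\}$ to a maximal matching $\mu_1$ of balanced pairs, and let $\nu\le n$ be its size. Let $\mu_2$ be a maximum-welfare matching of the remaining agents. Then $\mu_1\cup\mu_2$ is stable and has welfare $2\nu+\W(\mu_2)$.

In any stable fractional matching, $m$ or $w$ spends full capacity on partners whom he or she values at $1$. These pairs contribute at most $2$ to the welfare. The pairs containing any one of the other $2\nu-1$ agents of $\mu_1$ contribute at most $\alpha$, and all remaining pairs contribute at most $\W(\mu_2)$ together. Since $\alpha\ge2\nu+2$, the optimum is at most
\[
2+(2\nu-1)\alpha+\W(\mu_2)\;\le\;(\alpha-1)\bigl(2\nu+\W(\mu_2)\bigr).\qedhere
\]
\end{proof}

\end{document}
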